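\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf P}
\newcommand{\bI}{\mathbf I}
\newcommand{\bbI}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\E}{E}
\allowdisplaybreaks

\title{Left tail large deviations for corner growth models with inhomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider last-passage percolation with independent exponential weights of rates $a_i+b_j$. We determine the distribution function of the last-passage time up to absolute constant factors, for every lattice size, all parameters and all values of the argument. For random parameters, this gives an explicit quenched left tail rate function at speed $N^2$. We also prove the full annealed large deviation principle at speed $N$. The annealed rate function conjectured by Emrah and Janjigian is correct when the parameter distributions have connected supports, but is incorrect in general.
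\end{abstract}

\noindent\textbf{Keywords:} corner growth model; last-passage percolation; large deviations; left tail; maximum principle

\noindent\textbf{AMS MSC 2020:} 60K35; 60K37; 60F10.

\section{Introduction}

Attach a nonnegative weight $W(i,j)$ to each site of $\mathbb N^2$. The last-passage times are
\[
G(m,n)=\max_{\pi}\sum_{(i,j)\in\pi}W(i,j),
\]
where $\pi$ ranges over up-right paths from $(1,1)$ to $(m,n)$. Their sublevel sets form the corner growth model. Equivalently, $G(i,j)$ is the time at which particle $i$ passes hole $j$ in a totally asymmetric exclusion process with step initial condition.

For i.i.d.\ exponential weights on a lattice of side $N$, large deviations occur at speed $N$ in the right tail and at speed $N^2$ in the left tail \cite{Joh,Sep}. The left tail is well understood in homogeneous models. See \cite{VMB,WZ} for rate functions of the associated random matrix ensembles, \cite{BBBK} for moderate deviations with the sharp constant, and \cite{BCMS} for expansions through the constant term with geometric weights.

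Our subject is the model in which $W(i,j)$ is exponential with rate $a_i+b_j$. Its limit shapes are described in \cite{Em,EJS} and its connection with Wishart matrices in \cite{BP,DW}; see \cite{BJS} for recent fluctuation results. For random parameters, Emrah and Janjigian \cite{EJ} computed the quenched and annealed right tail rate functions, and left two problems about the left tail. In the quenched model, they proved that the speed exceeds $N$ and predicted that it is $N^2$. In the annealed model, they obtained bounds at speed $N$ and conjectured that their relative entropy formula for the right tail describes all deviations.

We solve both problems. The main step is a finite-volume estimate. For an explicit function $K$ of the parameters and of $r$,
\[
\tfrac34(m\wedge n)^{-1/12}e^{-K(r)}\le \bP(G(m,n)\le r)\le e^{-K(r)}.
\]
A second theorem identifies the prefactor up to absolute constants. Neither result makes any assumption on the parameters.

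The distribution function is an elementary multiple of a Harish-Chandra--Itzykson--Zuber integral in which one matrix is a projection. For bounded parameters, the existence of a limit at speed $N^2$ could therefore be extracted from \cite{GZ}. That theory gives the limit through a hydrodynamic boundary value problem, whose known explicit solutions are few \cite{MM} and do not appear to include this case. Our proofs instead combine classical identities for Hankel determinants with two maximum principles in the space of parameters. The saddle point equations that arise have the form of the gap and number equations of superconductivity \cite{BCS}. The computation in Lemma \ref{L:loop} adapts the loop equation calculus of \cite{ACKM}.

Section \ref{S:res} states the results. Section \ref{S:var} solves the variational problem that defines $K$. Sections \ref{S:mono} and \ref{S:pref} prove the finite-volume estimates. Section \ref{S:que} derives the quenched rate function and a scaling estimate, and Section \ref{S:ann} treats the annealed model.

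\medskip\noindent\textbf{Notation.} We write $c_\pm=\max(\pm c,0)$ and set $1/0=\infty$. The bottom of the support of a measure $\nu$ is $\ul\nu$, and $H(\cdot|\cdot)$ is relative entropy. In Sections \ref{S:var}--\ref{S:que}, the constant $C$ and the constants in $O(\cdot)$ are absolute.

\section{Model and results}\label{S:res}

\subsection{Model}

Given real parameters with $a_i+b_j>0$, let $\bP$ be the law under which the weights are independent and $W(i,j)$ is exponential with rate $a_i+b_j$. This law is unchanged by the shift $(a_i,b_j)\mapsto(a_i+c,b_j-c)$.

For random parameters we keep the assumptions of \cite{EJ}. The two sequences are positive, stationary and ergodic. Their marginals $\alpha,\beta$ have finite means, and $\ul\alpha+\ul\beta>0$. The annealed law $\mathbb P$ is the average of $\bP$. In statements about $\mathbb P$, the two sequences are independent and i.i.d. For $s,t>0$ we write $G_N=G(\lfloor Ns\rfloor,\lfloor Nt\rfloor)$.

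Let $A,B$ be nonzero finite measures on $\R$ with $\ul A+\ul B>0$. Set
\[
g_z=\int\frac{A(da)}{(a+z)_+}+\int\frac{B(db)}{(b-z)_+},\qquad g=\min_{z\in\R} g_z .
\]
With $\phi_y(c)=\frac12\big(\sqrt{c^2+4y}-c\big)$, define for $r>0$
\begin{equation}\label{E:def}
\begin{gathered}
\Theta(y)=\min_{u\in\R}\Big\{\int\phi_y(a+u)A(da)+\int\phi_y(b-u)B(db)\Big\},\\
\Lambda(r)=\max_{y\ge0}\{\Theta(y)-ry\},\qquad K(r)=\int_r^\infty\Lambda(\rho)\,d\rho .
\end{gathered}
\end{equation}
For an $m\times n$ lattice we take $A=\sum_{i\le m}\delta_{a_i}$ and $B=\sum_{j\le n}\delta_{b_j}$. For $(A,B)=(s\alpha,t\beta)$, the number $g$ is the shape function $g(s,t)$, and we denote $K$ by $\mathbf K_{s,t}$.

We use three facts from \cite{EJ}.
\begin{itemize}
\item[(F1)] Almost surely, $G_N/N$ satisfies a large deviation principle under $\bP$ at speed $N$. The rate function is $\bI^{\alpha,\beta}(r)=\int_\R(r-g_z)_+dz$ for $r\ge g(s,t)$, and is infinite otherwise. This is \cite[Theorems 2.4, 2.10]{EJ}, with the supremum there evaluated.
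\item[(F2)] The limit $\mathbb J(r)=-\lim N^{-1}\log\mathbb P(G_N\ge Nr)$ exists and is continuous. For $r>g(s,t)$ it equals
\[
\widetilde\bbI(r)=\inf_{\nu=(\nu_1,\nu_2)}\{\cH(\nu)+\bI^{\nu_1,\nu_2}(r)\},\qquad \cH(\nu)=sH(\nu_1|\alpha)+tH(\nu_2|\beta).
\]
This is \cite[Theorems 2.4, 2.13]{EJ}.
\item[(F3)] On an $m\times n$ lattice, $\log\mathbf E e^{(z'-z)G(m,n)}\le\int_z^{z'}g_\zeta\,d\zeta$ whenever $-\min a_i<z<z'<\min b_j$. In particular, $\mathbf E G(m,n)\le g$.
\end{itemize}
To obtain (F3), add an independent boundary row $W(i,0)$ and column $W(0,j)$ with rates $a_i+z$ and $b_j-z$. By \cite[Proposition 2.1]{EJ}, the vertical increments of the last-passage times along column $m$ are then independent exponentials with rates $b_j-z$. Their sum is at least $G(m,n)-\sum_{i\le m}W(i,0)$, and taking exponential moments gives (F3).

\subsection{Results}

We begin with a fixed $m\times n$ lattice. Put $U(r)=\bP(G(m,n)\le r)$ and
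\[
\kappa_{m,n}=\sum_{i\le m,\,j\le n}\log(i+j-1)-\int_0^m\!\!\int_0^n\log(\xi+\xi')\,d\xi'\,d\xi .
\]

\begin{thm}\label{T:mono}
The function $U(r)e^{K(r)}$ is nondecreasing on $(0,\infty)$. Its limit at $0$ is $e^{-\kappa_{m,n}}$ and its limit at $\infty$ is $1$. Moreover, $0\le\kappa_{m,n}-\frac1{12}\log(m\wedge n)\le\frac14$. In particular,
\[
\tfrac34(m\wedge n)^{-1/12}e^{-K(r)}\le U(r)\le e^{-K(r)}\qquad\text{for all }r>0 .
\]
\end{thm}

Let $d=m+n$ and list $b_1,\dots,b_n,-a_1,\dots,-a_m$ as $x_1,\dots,x_d$. For $r<g$, the optimizers $u$ and $y>0$ in \eqref{E:def} satisfy
\begin{equation}\label{E:saddle}
\sum_l\frac1{R_l}=r,\qquad \sum_l\frac{x_l-u}{R_l}=n-m,\qquad\text{where } R_l=\sqrt{(x_l-u)^2+4y}.
\end{equation}
Formula \eqref{E:closed} below expresses $K(r)$ as an elementary function of $(u,y)$. Define
\[
D(r)=y\,\Big|\sum_l\frac1{R_l\,(u+2\mathrm i\sqrt y-x_l)}\Big|\quad\text{for }r<g,\qquad D(r)=0\quad\text{for }r\ge g .
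\]

\begin{thm}\label{T:pref}
There is an absolute constant $C$ such that, for all $m,n$, all parameters and all $r>0$,
\[
C^{-1}\le \frac{U(r)}{(1+D(r))^{-1/12}\,e^{-K(r)}}\le C .
\]
Furthermore, $D(r)^2\le 8K(r)$.
\end{thm}

The Tracy--Widom tail asymptotics \cite{DIK} suggest that this ratio tends to $e^{\zeta'(-1)}$ as $D\to\infty$, where $\zeta$ is the Riemann zeta function. We do not prove this.

The next theorem answers the question about the quenched left tail.

\begin{thm}\label{T:que}
Almost surely, for all $s,t,r>0$,
\[
\lim_{N\to\infty}-\frac1{N^2}\log\bP(G_N\le Nr)=\mathbf K_{s,t}(r).
\]
The limit is finite, and it is positive if and only if $r<g(s,t)$.
\end{thm}

\begin{ex}
If $\alpha=\beta=\delta_{1/2}$ and $s=t=1$, then $\Lambda(r)=\frac1r+\frac r{16}-\frac12$ for $r\le4$. Hence $\mathbf K_{1,1}(r)=\log\frac4r+\frac r2-\frac{r^2}{32}-\frac32$, the known rate function for square Wishart matrices \cite{VMB}.
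\end{ex}

Theorem \ref{T:pref} also covers moderate deviations. On an $m\times n$ lattice, let $z_0$ minimize $g_z$, and set $\ell=\min_l|x_l-z_0|$ and $S^3=\sum_l|x_l-z_0|^{-3}$.

\begin{cor}\label{C:mod}
For $0\le h\le(S\ell)^2/10$,
\[
\log\bP\big(G(m,n)\le g-hS\big)=-\frac{h^3}{12}+O\Big(\frac{h^4}{(S\ell)^2}+\log(2+h)\Big).
\]
\end{cor}

For i.i.d.\ weights and $m=n$, this gives the constant $1/12$ throughout the range $1\ll h\ll n^{2/3}$; compare \cite{BBBK}.

We turn to the annealed model. The conjecture following \cite[Theorem 2.13]{EJ} is that $\widetilde\bbI$ is the rate function on all of $\R$. The correct formula must also record the smallest parameters, which are known to affect the limit shape \cite{EJS}.

A \emph{profile} is a quadruple $\xi=(\nu_1,\nu_2,a_*,b_*)$. Here $\nu_1,\nu_2$ are probability measures on $\supp\alpha$ and $\supp\beta$, while $a_*\in\supp\alpha$ and $b_*\in\supp\beta$ satisfy $a_*\le\ul{\nu_1}$ and $b_*\le\ul{\nu_2}$. Write $g^\nu_z$ and $g^\nu$ for the quantities associated with $(s\nu_1,t\nu_2)$. For $r\ge g^\nu$, the set $Z(r)=\{z:g^\nu_z\le r\}$ is a compact interval $[z_-,z_+]$. We define, as an oriented integral,
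\[
\bI^\xi(r)=\int_{z_-\vee(-a_*)}^{z_+\wedge b_*}(r-g^\nu_z)\,dz .
\]
For $r<g^\nu$ we set $\bI^\xi(r)=\infty$. If $a_*=\ul{\nu_1}$ and $b_*=\ul{\nu_2}$, then $\bI^\xi=\bI^{\nu_1,\nu_2}$.

\begin{thm}\label{T:ann}
Under $\mathbb P$, the sequence $G_N/N$ satisfies a large deviation principle at speed $N$ with good rate function
\[
\bbI(r)=\inf_\xi\{\cH(\nu)+\bI^\xi(r)\}.
\]
\end{thm}

\begin{thm}\label{T:conj}
\emph{(a)} If $\supp\alpha$ and $\supp\beta$ are connected, then $\bbI=\widetilde\bbI$. In this case, for $r\le g(s,t)$,
\[
\bbI(r)=\inf_{\nu:\,g^\nu\le r}\cH(\nu)=\inf_{z\in\R}\sup_{\theta>0}\Big\{-\theta r-s\log\E^\alpha e^{-\theta/(a+z)_+}-t\log\E^\beta e^{-\theta/(b-z)_+}\Big\}.
\]
\emph{(b)} If $\alpha=\frac12(\delta_1+\delta_2)$, $\beta=\delta_1$ and $(s,t)=(1,9)$, then $\bbI<\widetilde\bbI$ on an interval. In this example $\bbI$ is neither monotone nor convex to the left of $g(s,t)$.
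\end{thm}

The parameters in (b) are those of \cite[Example 2.12]{EJ}. The formula for $\widetilde\bbI$ misses the following mechanism. A single slow column costs no entropy at speed $N$, yet it raises the last-passage time. Undoing part of that gain costs only order $N$, as it does for an outlying eigenvalue \cite{Mai}.

\section{Extremizers of the variational problem}\label{S:var}

\begin{lem}\label{L:basic}
\emph{(a)} The function $K$ is finite, and $K(r)>0$ if and only if $r<g$. For $r<g$ the optimizing pair $(u,y)$ in \eqref{E:def} is unique and $y>0$.

\emph{(b)} Let $\delta>0$. Suppose that $A_k,B_k$ are measures on $[\delta,\infty)$ with uniformly bounded masses, converging vaguely to nonzero measures $A,B$. Then $K_k(r)\to K(r)$. If $r<g$, the optimizing pairs also converge.
\end{lem}

\begin{proof}
For $y>0$, the function $\phi_y(c)$ is strictly convex in $c$, and is increasing and strictly concave in $y$. It satisfies
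\begin{equation}\label{E:phi}
c_-\le\phi_y(c)\le c_-+\sqrt y,\qquad \phi_y(c)/y\uparrow 1/c_+\quad\text{as }y\downarrow0 .
\end{equation}
So the expression minimized in \eqref{E:def} is strictly convex and coercive in $u$, and $\Theta$ is strictly concave. Minima of an increasing family of continuous coercive functions converge to the minimum of the limit. Hence $\Theta(y)/y\uparrow g$ as $y\downarrow0$.

Shift so that the supports lie in $[\delta,\infty)$ with $\delta>0$, and let $L$ bound the total mass. Taking $u=0$ gives $0\le\Theta(y)\le L\min(\sqrt y,y/\delta)$. Thus the maximizing $y$ is at most $L^2/r^2$, and $\Lambda(\rho)\le \frac{L^2}{4\rho}1_{\{\rho\le L/\delta\}}$. These facts give (a).

In (b), the integrands are continuous and vanish at infinity. The convex functions of $u$ therefore converge pointwise to a coercive limit, and their minima converge. By monotonicity, $\Theta_k\to\Theta$ locally uniformly. The bounds above give $\Lambda_k\to\Lambda$ and then $K_k\to K$. The optimizers converge by uniqueness.
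\end{proof}

For the rest of this section, fix an $m\times n$ lattice and $0<r<g$. The first order conditions in \eqref{E:def} are \eqref{E:saddle}. The Hessian in $(u,y)$ has negative determinant, so $(u,y)$ is a smooth function of $(r,x)$.

Let $\sigma_l=1$ for $l\le n$ and $\sigma_l=-1$ for $l>n$. Put $\omega=\sqrt y$ and
\[
\eta_l=\frac{\sigma_l}\omega\,\phi_y\big(\sigma_l(x_l-u)\big),\qquad c_l=\frac{\sigma_l\eta_l^2}{1+\eta_l^2},\qquad w_l=c_l\eta_l>0,\qquad\Sigma=\sum_lw_l .
\]
Then $\eta_l$ has sign $\sigma_l$, and
\begin{equation}\label{E:eta}
x_l-u=\omega(\eta_l^{-1}-\eta_l),\quad \sigma_lR_l=\omega(\eta_l^{-1}+\eta_l),\quad x_l-x_k=\omega\frac{(\eta_k-\eta_l)(1+\eta_k\eta_l)}{\eta_k\eta_l}.
\end{equation}
The last identity and $a_i+b_j>0$ show that $1+\eta_k\eta_l>0$ for all $k,l$. Since $\sigma_l\eta_l=c_l/\eta_l+w_l$, equations \eqref{E:saddle} and \eqref{E:def} become
\begin{equation}\label{E:saddle2}
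\sum_lc_l=0,\qquad\sum_lc_l/\eta_l=r\omega,\qquad\Lambda(r)=\omega\Sigma .
\end{equation}
We write $\partial_l=\partial/\partial x_l$.

\begin{lem}\label{L:closed}
We have
\begin{gather}
K(r)=\frac12\sum_{k,l}\sigma_k\sigma_l\log(1+\eta_k\eta_l)-r\omega\sum_l\sigma_l\eta_l+\frac{r^2\omega^2}2,\label{E:closed}\\
\partial_lK=-\sigma_l\chi(\eta_l),\qquad\text{where }\chi(\eta)=\frac{\eta^2}\omega\sum_k\frac{w_k}{1+\eta\eta_k}.\label{E:grad}
\end{gather}
As $r\downarrow0$,
\begin{equation}\label{E:small}
K(r)+\sum_{i,j}\log\big((a_i+b_j)r\big)\longrightarrow\int_0^m\!\!\int_0^n\log(\xi+\xi')\,d\xi'\,d\xi .
\end{equation}
\end{lem}

\begin{proof}
Regard the right side of \eqref{E:closed} as a function $\Phi(r,x,u,\omega)$. By \eqref{E:eta},
\[
\sigma_l\,d\eta_l=\frac{c_l}\omega\big[du-dx_l+(\eta_l^{-1}-\eta_l)\,d\omega\big].
\]
At the saddle point, the explicit derivative of $\Phi$ in $\eta_l$ is $\sigma_lV_l$, where by \eqref{E:saddle2}
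\[
V_l=\sum_k\frac{\sigma_k\eta_k}{1+\eta_l\eta_k}-r\omega=\sum_kc_k\frac{\eta_k-\eta_l}{1+\eta_l\eta_k}=(1+\eta_l^2)\sum_k\frac{w_k}{1+\eta_l\eta_k}.
\]
Antisymmetry of the middle expression gives $\omega\partial_u\Phi=\sum_lc_lV_l=0$. Symmetrizing it gives
\[
\sum_lc_l(\eta_l^{-1}-\eta_l)V_l=\frac12\sum_{k,l}c_kc_l\frac{(\eta_k-\eta_l)^2}{\eta_k\eta_l}=r\omega\Sigma .
\]
This cancels the explicit term $-r\omega\sum\sigma_l\eta_l+r^2\omega^2=-r\omega\Sigma$ in $\omega\partial_\omega\Phi$, so $\partial_\omega\Phi=0$. Hence the total derivatives of $\Phi$ in $r$ and $x_l$ are $-\omega\Sigma=-\Lambda$ and $-c_lV_l/\omega=-\sigma_l\chi(\eta_l)$.

To prove \eqref{E:closed} and \eqref{E:grad}, it remains to check that $\Phi\to0$ as $r\uparrow g$. In this limit $\omega\to0$, because $\Theta(y)/y\ge r$. Since $R_l\ge1/r$, we get $|\eta_l|+|\eta_l|^{-1}\to\infty$. If some $|\eta_l|\to\infty$ along a subsequence, then all $\eta_k$ of the opposite sign tend to $0$, contradicting $\sum c_k=0$. So all $\eta_l\to0$, and $\Phi\to0$.

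As $r\downarrow0$, all $R_l\to\infty$ while their differences stay bounded. Then \eqref{E:saddle} gives $rR_l\to d$ and $(x_l-u)/R_l\to(n-m)/d$. Thus $r\omega\to\sqrt{mn}$, and $\eta_l$ tends to $\sqrt{m/n}$ or $-\sqrt{n/m}$ according to its sign. By \eqref{E:eta}, the pair of indices belonging to $a_i$ and $b_j$ has $1+\eta_k\eta_l\sim(a_i+b_j)r/d$. So the left side of \eqref{E:small} tends to
\[
\tfrac12\big(d^2\log d-m^2\log m-n^2\log n\big)-\tfrac32mn,
\]
which is the value of the double integral.
\end{proof}

Choose $j$ with $|\eta_j|$ maximal and put
\begin{equation}\label{E:Q}
Q=(1+\eta_j^2)^2\sum_l\frac{w_l}{1+\eta_j\eta_l}.
\end{equation}
By \eqref{E:grad}, $(\partial_jK)^2=Q^2y/R_j^4$.

\begin{lem}\label{L:size}
We have $D^2/8\le K<\frac23Q^2$ and $K\le CQD$. If $K\ge1$, then $D\ge1/C$.
\end{lem}

\begin{proof}
Interchanging the two families of parameters if necessary, assume that $\eta_*:=\eta_j>0$. Write $\log(1+\theta)=\theta-\theta^2/2+\theta^3\Psi(\theta)$, where $\Psi(\theta)=\int_0^1\lambda^2(1+\lambda\theta)^{-1}d\lambda$. By \eqref{E:saddle2}, $\sum\sigma_l\eta_l-r\omega=\Sigma$ and $\sum\sigma_l\eta_l^2=\sum w_l\eta_l$. So \eqref{E:closed} becomes
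\[
K=\frac12\sum_{k,l}w_kw_l\,\mathcal B(\eta_k,\eta_l),\qquad \mathcal B(\eta,\eta')=(1+\eta^2)(1+\eta'^2)\Psi(\theta)+1-\frac\theta2,\quad\theta=\eta\eta' .
\]
Note that $(1+\eta^2)(1+\eta'^2)=(1+\theta)^2+(\eta-\eta')^2$.

Integrating $\lambda^2(1+\theta)^2/(1+\lambda\theta)\ge\lambda\theta+2\lambda-1$ over $\lambda$ gives $\mathcal B\ge1$. Hence $K\ge\Sigma^2/2$. Next, \eqref{E:eta} and $\sum c_l=0$ give
\begin{equation}\label{E:D}
D=\Big|\sum_l\frac{c_l}{(\eta_l+\mathrm i)^2}\Big|=\Big|\sum_lw_l\frac{\eta_l^3+3\eta_l-2\mathrm i}{(1+\eta_l^2)^2}\Big|\le2\Sigma .
\end{equation}
Thus $D^2\le8K$.

Let $e(\eta)=(1+\eta_*^2)^2/(1+\eta_*\eta)$, so that $Q=\sum w_le(\eta_l)$. Below, $\eta$ and $\eta'$ range over the $\eta_l$. Both $3\Psi(\theta)$ and $1-\theta/2$ are at most $1/(1-\theta_-)$. Therefore
\[
\mathcal B(\eta,\eta')<\frac43\,\frac{(1+\eta_*^2)^2}{1-\theta_-}\le\frac43\,e(\eta)e(\eta').
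\]
The last step uses $1+\eta_*\eta\le1+\eta_*^2$, together with $1+\eta_*\eta\le1+\theta$ when $\eta<0<\eta'$. This proves $K<\frac23Q^2$.

Since $\Psi(\theta)\le\frac1{2(1+\theta)}$, we also have $\mathcal B\le\frac32+2\eta_*^2/(1+\theta)$. Order the pair so that $|\eta'|\le|\eta|$ if $\theta>0$, and so that $\eta<0$ if $\theta<0$. In the first case $1+\theta\ge1+\eta'^2$, and in the second $1+\theta\ge1+\eta_*\eta$. As $e\ge1+\eta_*^2$, both cases give $\mathcal B\le Ce(\eta)/(1+|\eta'|)$. Hence $K\le CQ\sum w_l/(1+|\eta_l|)$.

The imaginary part of the last sum in \eqref{E:D} gives $\sum_{|\eta_l|\le1}w_l\le2D$. Every negative $\eta_l$ has $|\eta_l|<1$, because $|\eta_l|\le\eta_*$ and $|\eta_l|\eta_*<1$. The real part then gives $\sum_{\eta_l>1}w_l/(1+\eta_l)\le CD$. Consequently
\[
\sum_l\frac{w_l}{1+|\eta_l|}\le CD,
\]
and $K\le CQD$. If $D$ is small enough, the term $l=j$ forces $\eta_*\le\frac12$. Then $Q\le CD$ and $K\le CD^2$, which proves the last claim.
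\end{proof}

\section{Left tail estimates}\label{S:mono}

For $x\in\R^d$ and $r>0$, define
\[
\langle \varphi\rangle=\frac1{2\pi\mathrm i}\oint\frac{\varphi(z)e^{rz}\,dz}{\prod_l(z-x_l)},\qquad \tau_k=(-1)^{k(k-1)/2}\det\big[\langle z^{i+j}\rangle\big]_{0\le i,j<k},
\]
where the contour encloses all the $x_l$. The function $\tau_k$ is smooth and symmetric in $x$. For distinct $x_l$, the Cauchy--Binet formula gives
\begin{equation}\label{E:tau}
\tau_k=\sum_{T\subset\{1,\dots,d\},\,|T|=k}\tau_T,\qquad\tau_T=\frac{\prod_{l\in T}e^{rx_l}}{\prod_{l\in T,\,l'\notin T}(x_l-x_{l'})}.
\end{equation}
Put $T_0=\{1,\dots,n\}$. The next lemma is a form of the classical Schur function formula for last-passage times.

\begin{lem}\label{L:rsk}
For arbitrary real $a_i,b_j$,
\begin{equation}\label{E:int}
\tau_n=e^{r\sum b_j}\int_{\{W\in[0,\infty)^{m\times n}:\ G(m,n)\le r\}}e^{-\sum(a_i+b_j)W(i,j)}\,dW .
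\end{equation}
Hence $\tau_k>0$ for $0\le k\le d$ and all $x\in\R^d$. If all $a_i+b_j>0$, then $U=\tau_n/\tau_{T_0}$, and $U(r)\sim\prod_{i,j}\frac{(a_i+b_j)r}{i+j-1}$ as $r\downarrow0$.
\end{lem}

\begin{proof}
We use standard facts about Schur polynomials \cite[Chapter 7]{St}. The RSK correspondence, complementation in the rectangle $(L^n)$ and the branching rule give
\[
\sum_{W\in\mathbb Z_{\ge0}^{m\times n}:\ G(m,n)\le L}\ \prod_{i,j}(p_iq_j)^{W(i,j)}=\sum_{\lambda_1\le L}s_\lambda(p)s_\lambda(q)=\Big(\prod_jq_j^L\Big)s_{(L^n)}(q^{-1},p).
\]
Laplace expansion of the bialternant formula gives
\[
s_{(L^n)}(X)=\sum_{|T|=n}\frac{\prod_{l\in T}X_l^{L+m}}{\prod_{l\in T,\,l'\notin T}(X_l-X_{l'})}.
\]
Take $p_i=e^{-\epsilon a_i}$, $q_j=e^{-\epsilon b_j}$ and $L=\lfloor r/\epsilon\rfloor$. Multiply by $\epsilon^{mn}$ and let $\epsilon\downarrow0$. This proves \eqref{E:int} for distinct $x_l$, and continuity extends it to all $x$. Finally, $s_{(L^n)}(1,\dots,1)=\prod_{i,j}\frac{L+i+j-1}{i+j-1}$. So the region in \eqref{E:int} has volume $\prod_{i,j}\frac r{i+j-1}$.
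\end{proof}

Let $f=\log\tau_n$.

\begin{lem}\label{L:key}
For every $x\in\R^d$, we have $\partial_r^2f<0$. The numbers $p_l=\partial_l\partial_rf$ lie in $(0,1)$ and satisfy
\[
-r^2\partial_r^2f\ge\Big(\sum_l\sqrt{p_l(1-p_l)}\Big)^2 .
\]
\end{lem}

\begin{proof}
Since no $\tau_k$ vanishes, there are monic polynomials $\pi_0,\dots,\pi_{d-1}$, orthogonal for $\langle\cdot\rangle$, with $h_k:=\langle\pi_k^2\rangle=(-1)^k\tau_{k+1}/\tau_k$. The determinant formula for $\pi_n$ \cite[\S2.2]{Sz} shows that $\pi_n=z^n-(\partial_rf)z^{n-1}+\cdots$. Differentiating $\langle\pi_n\pi_{n-1}\rangle=0$ in $r$ gives
\[
\partial_r^2f=h_n/h_{n-1}<0 .
\]

Fix $l$ and put $\gamma_k=\langle\pi_k/(z-x_l)\rangle$. Differentiating the same relation in $x_l$ gives $p_lh_{n-1}=\langle\pi_n\pi_{n-1}/(z-x_l)\rangle$. Divide either polynomial by $z-x_l$ with remainder and use orthogonality. This yields
\[
p_lh_{n-1}=\pi_{n-1}(x_l)\gamma_n=h_{n-1}+\pi_n(x_l)\gamma_{n-1}.
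\]
In the same way, $B_{k,l}:=\partial_l\log|h_k|=\pi_k(x_l)\gamma_k/h_k$. Therefore
\begin{equation}\label{E:prod}
p_l(1-p_l)=-(\partial_r^2f)\,B_{n,l}B_{n-1,l}.
\end{equation}

Let $\tau^-$ and $\tau^+$ denote the determinants with $x_l$ deleted and repeated, respectively. Row operations in the determinant formula for $\pi_k$ give Heine's identities
\[
\pi_k(x_l)=(-1)^k\tau_k^-/\tau_k,\qquad \gamma_k=\tau_{k+1}^+/\tau_k .
\]
So $B_{k,l}=\tau_k^-\tau_{k+1}^+/(\tau_k\tau_{k+1})$, which is positive by Lemma \ref{L:rsk}. Adding $c$ to all coordinates multiplies $\tau_k$ by $e^{krc}$, so $\sum_lB_{k,l}=r$. The claims now follow from \eqref{E:prod} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mono}]
Fix $r$ and write $E(x)=\partial_rf$. The scaling $\tau_n(r,x)=r^{mn}\tau_n(1,rx)$ gives $r\partial_rf-x\cdot\nabla f=mn$. Differentiating in $r$, we obtain
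\begin{equation}\label{E:HJ}
E-x\cdot\nabla E=-r\,\partial_r^2f .
\end{equation}
The integral in \eqref{E:int} increases with $r$, and $\tau_n$ is symmetric. Hence $E(x)\ge\max_{|T|=n}\sum_{l\in T}x_l$.

Take $p\in(0,1)^d$ with $\sum p_l=n$. The function $E(x)-p\cdot x$ is unchanged when a constant is added to all coordinates. It is coercive on the hyperplane $\sum x_l=0$, because $p$ lies in the relative interior of the convex hull of the indicator vectors of the sets $T$. It therefore attains its minimum, and $\nabla E=p$ there. Applying \eqref{E:HJ} and Lemma \ref{L:key} at the minimizer, we conclude that for \emph{every} $x$,
\[
E(x)\ge p\cdot x+\frac1r\Big(\sum_l\sqrt{p_l(1-p_l)}\Big)^2 .
\]

Return to the given parameters and suppose that $r<g$. Choose $p_l=1_{\{l\le n\}}-c_l$, so that $\sqrt{p_l(1-p_l)}=c_l/\eta_l$. By \eqref{E:eta} and \eqref{E:saddle2},
\[
\partial_r\log U=E-\sum_jb_j\ge-\sum_lc_lx_l+r\omega^2=\omega\Sigma=-K'(r).
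\]
For $r\ge g$ we have $K=0$. So $Ue^K$ is nondecreasing and tends to $1$ at infinity. Its limit at $0$ follows from Lemma \ref{L:rsk} and \eqref{E:small}.

It remains to bound $\kappa_{m,n}$. By Taylor expansion of the logarithm, a unit cell with $i+j-1=k$ contributes
\[
\sum_{q\ge1}\frac{k^{-2q}}{q(2q+1)(2q+2)}\in\Big[\frac1{12k^2},\ \frac1{12k^2}+\frac1{30k^4}\Big].
\]
There are at most $\min(k,m,n)$ such cells, and exactly $k$ if $k\le m\wedge n$. Summing over $k$ gives the stated bounds.
\end{proof}

\section{The prefactor}\label{S:pref}

Throughout this section $r$ is fixed. For a smooth function $\varphi$ of $x$, put
\[
\cE_j(\varphi)=\partial_j^2\varphi+(\partial_j\varphi)^2-r\partial_j\varphi+\sum_{l\ne j}\frac{\partial_j\varphi-\partial_l\varphi}{x_j-x_l}.
\]
Only coordinates with equal signs $\sigma_l$ can coincide, and our functions are symmetric in those. So the quotient extends smoothly to $x_l=x_j$, with value $\frac12(\partial_j-\partial_l)^2\varphi$. It suffices to check the identities below for distinct coordinates.

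\begin{lem}\label{L:pde}
We have $\cE_j(\log\tau_{T_0})=\cE_j(f)=0$ for all $j$.
\end{lem}

\begin{proof}
The equation $\cE_j(\varphi)=0$ is linear in $e^\varphi$. By \eqref{E:tau}, it is enough to check it for each $\log|\tau_T|$. Suppose that $j\in T$, and set
\[
s_1=\sum_{k\notin T}\frac1{x_j-x_k},\quad s_2=\sum_{k\notin T}\frac1{(x_j-x_k)^2},\quad s_3=\sum_{l\in T\setminus\{j\},\,k\notin T}\frac1{(x_j-x_k)(x_l-x_k)}.
\]
The first three terms of $\cE_j$ total $s_2-s_1(r-s_1)$. The sum over $l\in T\setminus\{j\}$ is $s_3$, and the sum over $l\notin T$ is $s_1(r-s_1)-s_2-s_3$. These add to zero. The case $j\notin T$ follows from $\tau_T(x)=e^{r\sum x_l}\tau_{T^c}(-x)$.
\end{proof}

On the open set $\{K>0\}$, define
\[
F_0=\log\tau_{T_0}-K,\qquad F_1=-\tfrac1{12}\log D,\qquad Y=y/R_j^4,
\]
\[
\cL_j=\partial_j^2+(2\partial_jF_0-r)\partial_j+\sum_{l\ne j}\frac{\partial_j-\partial_l}{x_j-x_l}.
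\]

\begin{lem}\label{L:loop}
For all $j$,
\[
\cE_j(F_0)=-Y,\qquad\cL_jF_1=Y+O(Y/D^2),\qquad\partial_jF_1=O(\sqrt Y/D).
\]
\end{lem}

\begin{proof}
For real $z$, put
\[
R(z)=\sqrt{(z-u)^2+4y},\qquad M(z)=\sum_l\frac1{R_l(z-x_l)},\qquad P(z)=\sum_l\frac1{z-x_l}.
\]
The function $q_0=\frac12(RM-P+r)$ is smooth in $(z,x)$, since its poles cancel.

\emph{Step 1: the gradient of $F_0$.} If $z=u+\omega(\eta^{-1}-\eta)$, then \eqref{E:eta} and \eqref{E:saddle2} give
\[
(\operatorname{sgn}\eta)R(z)M(z)-\sum_l\frac{\sigma_l}{z-x_l}-r=\sum_l\frac1{R_l}\Big(\frac{1-\eta\eta_l}{1+\eta\eta_l}-1\Big)=-\frac{2\eta}\omega\sum_l\frac{c_l}{1+\eta\eta_l}=2\chi(\eta).
\]
Together with \eqref{E:grad}, this shows that $\partial_lF_0=q_0(x_l)$ for both signs of $\sigma_l$.

\emph{Step 2: the equation for $F_0$.} Consider the identity
\[
4\Big[q_0^2-rq_0+\sum_l\frac{q_0(z)-q_0(x_l)}{z-x_l}\Big]=R^2M^2-(r-P)^2-4\sum_l\frac{q_0(x_l)}{z-x_l}.
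\]
The right side is rational and vanishes at infinity. Its only possible poles are the $x_l$, where the left side is regular. So both sides vanish.

Let $\delta$ denote differentiation in $x_j$ at fixed $z$. Since $\partial_j^2F_0=q_0'(x_j)+(\delta q_0)(x_j)$, setting $z=x_j$ gives $\cE_j(F_0)=(\delta q_0)(x_j)$.

The function $R\,\delta(RM)=\frac12\delta(R^2)M+R^2\delta M$ is rational in $z$. It vanishes at infinity, because $RM=r+(n-m)/z+O(z^{-2})$ as $z\to+\infty$ by \eqref{E:saddle}. Its poles are determined by the smoothness of $2\delta q_0=\delta(RM)-(z-x_j)^{-2}$. Thus
\begin{equation}\label{E:var}
\tfrac12\delta(R^2)M+R^2\delta M=\frac{R_j}{(z-x_j)^2}+\frac{R'(x_j)}{z-x_j}.
\end{equation}
It follows that $2(\delta q_0)(x_j)=-R''(x_j)/(2R_j)=-2Y$. This proves the first claim.

\emph{Step 3: the gradient of $F_1$.} Let $v_\pm=u\pm2\mathrm i\omega$, $\Delta=v_+-v_-$, $M_\pm=M(v_\pm)$ and $M_\pm'=M'(v_\pm)$. Define
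\[
\psi_1^\pm(z)=\frac1{M_\pm R(z)(z-v_\pm)},\qquad\psi_2^\pm(z)=\psi_1^\pm(z)\Big(\frac1{z-v_\pm}-\frac{M'_\pm}{M_\pm}\Big).
\]
Evaluating \eqref{E:var} at $v_\pm$ gives $\delta v_\pm=-\psi_1^\pm(x_j)$. Now differentiate
\[
M_\pm=-\sum_l(x_l-v_\pm)^{-3/2}(x_l-v_\mp)^{-1/2}
\]
and use partial fractions. The result is
\[
\delta\log M_\pm=\tfrac32\psi_2^\pm(x_j)+\tfrac1{2\Delta}(\psi_1^+-\psi_1^-)(x_j).
\]
These formulas hold for every $j$. Since $D^2=y^2M_+M_-$ and $\Delta^2=-16y$, we obtain $\partial_lF_1=q_1(x_l)$ for all $l$, where
\[
q_1=-\tfrac1{16}(\psi_2^++\psi_2^-)+\tfrac1{8\Delta}(\psi_1^+-\psi_1^-).
\]

\emph{Step 4: the equation for $F_1$.} The rational function $RM\psi_k^\pm$ vanishes at infinity. Its principal parts are $\psi_k^\pm(x_l)/(z-x_l)$ at $x_l$ and $(z-v_\pm)^{-k}$ at $v_\pm$. Hence
\[
(2q_0-r)q_1+\sum_l\frac{q_1(z)-q_1(x_l)}{z-x_l}=RMq_1-\sum_l\frac{q_1(x_l)}{z-x_l}=-\frac1{16}\Big(\frac1{z-v_+}-\frac1{z-v_-}\Big)^2=\frac y{R^4}.
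\]
Setting $z=x_j$ gives $\cL_jF_1=Y+(\delta q_1)(x_j)$.

Put $\varepsilon=\sqrt Y/D$. For real $z$ we have $|z-v_\pm|=R(z)\ge2\omega$. Also,
\[
|M_\pm|=D/y\ge|\operatorname{Im}M_\pm|=2\omega\sum_lR_l^{-3}\ge2\omega|M'_\pm| .
\]
Therefore $|\psi_1^\pm(x_j)|=\omega\varepsilon$ and $|\psi_2^\pm(x_j)|\le\varepsilon$. This gives $q_1(x_j)=O(\varepsilon)$, $|\delta v_\pm|=\omega\varepsilon$ and $\delta\log M_\pm=O(\varepsilon)$. Moreover,
\[
|\delta M_\pm'|\le C\Big(R_j^{-4}+\omega\varepsilon\sum_lR_l^{-4}\Big)\le C\varepsilon|M_\pm|/\omega .
\]
Differentiating each factor in $q_1$ now gives $(\delta q_1)(x_j)=O(\varepsilon^2)$.
\end{proof}

To apply a maximum principle we need compactness. Fix $m,n$ and let $\Omega$ be the set of all admissible parameter choices on $m'\times n'$ lattices with $1\le m'\le m$ and $1\le n'\le n$.

\begin{lem}\label{L:comp}
Every sequence in $\Omega$ on which $K$ is positive and bounded has a subsequence along which $U$ and $K$ converge to their values at some point of $\Omega$. If $K>0$ at that point, the same holds for $D$.
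\end{lem}

\begin{proof}
Shift so that $\min a_i=\min b_j=\delta$. Since $r<g\le(m+n)/\delta$, the number $\delta$ is bounded above. Some weight has rate $2\delta$, so $U\le2\delta r$. By Theorem \ref{T:mono}, $\delta$ is therefore bounded away from zero.

Pass to a subsequence along which the lattice is fixed and each parameter converges in $(0,\infty]$. Delete the rows and columns whose parameters diverge. Their weights tend to zero, and deleting a row or column of zeros does not change the last-passage time. So $U$ converges to its value for the reduced lattice. Lemma \ref{L:basic}(b) gives the convergence of $K$ and $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pref}]
The bound $D^2\le8K$ is in Lemma \ref{L:size}.

At a local maximum of $f-\varphi$, the gradients of $f$ and $\varphi$ agree and the second order terms in $\cE_j$ are ordered. Hence $\cE_j(\varphi)\ge\cE_j(f)=0$ for every $j$. Similarly, $\cE_j(\varphi)\le0$ at a local minimum. At each point we use the index $j$ from \eqref{E:Q}, for which $(\partial_jK)^2=YQ^2$.

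By Lemma \ref{L:loop},
\[
\cE_j(F_0+\varphi)=-Y+\cL_j\varphi+(\partial_j\varphi)^2 .
\]
Taking $\varphi=K$ and using Lemma \ref{L:pde} gives $\cL_jK=Y(1-Q^2)$. For a smooth function $\vartheta$ of one variable, write $\mathcal R=\vartheta'(1-Q^2)+(\vartheta''+\vartheta'^2)Q^2$, with the derivatives evaluated at $K$. Then
\begin{align}
Y^{-1}\cE_j\big(F_0+\vartheta(K)\big)&=\mathcal R-1,\label{E:bar0}\\
Y^{-1}\cE_j\big(F_0+F_1+\vartheta(K)\big)&=\mathcal R+O\big(D^{-2}+|\vartheta'|Q/D\big).\label{E:bar1}
\end{align}

\emph{Step 1: a lower bound independent of $m,n$.} By Lemma \ref{L:key}, $\log U$ is concave in $r$. Jensen's inequality gives $\log U(\mathbf EG)\ge\mathbf E\log U(G)=-1$. By (F3), it follows that $U\ge e^{-1}$ on $\{K=0\}$.

Let $\Gamma(K)=\int_K^\infty\lambda^{-2/3}e^{-\lambda}d\lambda$ and $\vartheta(K)=K+\log\Gamma(K)$. Since $\Gamma''=-\Gamma'\,(1+\frac2{3K})$, the right side of \eqref{E:bar0} equals
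\[
\frac{\Gamma'(K)}{\Gamma(K)}\Big(1-\frac{2Q^2}{3K}\Big).
\]
This is positive by Lemma \ref{L:size}. So $f-F_0-\vartheta(K)=\log(U/\Gamma(K))$ has no local minimum in $\{K>0\}$. By Theorem \ref{T:mono}, it tends to $+\infty$ as $K\to\infty$ in $\Omega$. If its infimum over $\Omega$ were less than $-1-\log\Gamma(0)$, Lemma \ref{L:comp} would produce a minimizer with $K>0$. We conclude that
\begin{equation}\label{E:gamma}
U\ge\frac{\Gamma(K)}{e\,\Gamma(0)} .
\end{equation}
Together with $D^2\le8K$, this proves the theorem on $\{K\le K_0\}$, for any absolute constant $K_0$.

\emph{Step 2: large $K$.} For $0<\epsilon<\frac1{10}$, take $\vartheta_\pm(K)=\pm(\epsilon K-K^{-1/2})$. Put $\theta=|\vartheta'_\pm|=\epsilon+\frac12K^{-3/2}$, and note that $|\vartheta''_\pm|\le2\theta/K$. The right side of \eqref{E:bar1} is
\[
\mp\theta Q^2\Big[1\mp\theta+O\Big(\frac1{Q^2}+\frac1K+\frac1{QD}+\frac1{\theta Q^2D^2}\Big)\Big].
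\]
By Lemma \ref{L:size}, $Q^2\ge K$ and $QD\ge K/C$. So the bracket is positive whenever $K\ge K_0$, for an absolute constant $K_0\ge1$.

Set
\[
\Xi_\pm=f-F_0-F_1-\vartheta_\pm(K)=\log U+K+\tfrac1{12}\log D-\vartheta_\pm(K).
\]
In $\{K>K_0\}$, the function $\Xi_+$ has no local maximum and $\Xi_-$ has no local minimum. On $\{K\ge K_0\}$ we have $1/C\le D\le\sqrt{8K}$. Theorem \ref{T:mono} then shows that $\Xi_\pm\to\mp\infty$ as $K\to\infty$ in $\Omega$.

By Lemma \ref{L:comp}, the supremum of $\Xi_+$ and the infimum of $\Xi_-$ over $\{K\ge K_0\}$ are attained, necessarily on $\{K=K_0\}$. There $|\Xi_\pm|\le C$ by \eqref{E:gamma}. Letting $\epsilon\downarrow0$ gives $|\log U+K+\frac1{12}\log D|\le C$ on $\{K\ge K_0\}$, which completes the proof.
\end{proof}

\section{The quenched rate function and scaling estimates}\label{S:que}

\begin{proof}[Proof of Theorem \ref{T:que}]
Shift so that $\ul\alpha,\ul\beta>0$. By the ergodic theorem, almost surely and for all $s,t$, the measures $N^{-1}\sum_{i\le Ns}\delta_{a_i}$ and $N^{-1}\sum_{j\le Nt}\delta_{b_j}$ converge weakly to $s\alpha$ and $t\beta$. Multiplying $A$, $B$ and $r$ by $N$ multiplies $K$ by $N^2$. Now apply Theorem \ref{T:mono} and Lemma \ref{L:basic}.
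\end{proof}

\begin{proof}[Proof of Corollary \ref{C:mod}]
Put $\ell_l=|x_l-z_0|$. Then $g=\sum\ell_l^{-1}$ and $\sum\sigma_l\ell_l^{-2}=0$. Let $y\le\ell^2$.

For an upper bound on $\Theta$, take $u=z_0$ and use $\phi_y(c)\le y/c-y^2/c^3+2y^3/c^5$ for $c>0$. For a lower bound, use $\phi_y(c)\ge2\sqrt{yp(1-p)}-cp$, with $p=y/\ell_l^2$ in the $l$th term. The dependence on $u$ cancels, and $2\sqrt{1-p}-1\ge1-p-p^2$. Together these bounds give
\[
|\Theta(y)-gy+S^3y^2|\le2S^3y^3/\ell^2 .
\]

Let $0<\delta\le S^3\ell^2/10$. The concave function $\Theta(y)-(g-\delta)y$ is negative at $y=2\delta/S^3$, so its maximum lies to the left of this point. Hence
\[
\Lambda(g-\delta)=\frac{\delta^2}{4S^3}+O\Big(\frac{\delta^3}{S^6\ell^2}\Big).
\]
Integrating gives $K(g-hS)=h^3/12+O(h^4/(S\ell)^2)$. Theorem \ref{T:pref} finishes the proof.
\end{proof}

\section{Relative entropy and the annealed rate function}\label{S:ann}

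For a profile $\xi$, put $V=[-a_*,b_*]$ and $\gamma=\min_{z\in V}g^\nu_z$. On $[-\ul{\nu_1},\ul{\nu_2}]$, the function $g^\nu_z$ is continuous with values in $(0,\infty]$ and is strictly convex in the interior. Outside this interval it is infinite. Fubini's theorem gives
\begin{equation}\label{E:two}
\bI^\xi(r)=\int_V(r-g^\nu_z)_+\,dz\quad(r\ge\gamma),\qquad\bI^\xi(r)=\int_r^\infty\dist(Z(\rho),V)\,d\rho\quad(r\le\gamma),
\end{equation}
where the distance from the empty set is infinite. In particular, $\bI^\xi$ is continuous on $[g^\nu,\infty)$ and strictly decreasing on $[g^\nu,\gamma]$.

The empirical measures and minima of the parameters entering $G_N$ form a profile $\xi_N$. We give profiles the product of the weak and Euclidean topologies.

\begin{lem}\label{L:array}
Consider deterministic parameters, possibly depending on $N$, with $\xi_N\to\xi$.
\begin{itemize}
\item[(a)] If $r>\gamma$, then $\limsup N^{-1}\log\bP(G_N\ge Nr)\le-\bI^\xi(r)$.
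\item[(b)] If $r<\gamma$, then $\limsup N^{-1}\log\bP(G_N\le Nr)\le-\bI^\xi(r)$.
\item[(c)] Suppose also that $(a_1,b_1)\to(a_*,b_*)$, and that $a_i\ge\ul{\nu_1}$ and $b_i\ge\ul{\nu_2}$ for $i\ge2$. If $r>g^\nu$, then
\[
\liminf N^{-1}\log\bP(G_N\le Nr)\ge-\int_r^\infty\dist(Z(\rho),V)\,d\rho .
\]
\end{itemize}
The same statements hold along subsequences.
\end{lem}

\begin{proof}
Part (a) follows from (F3) and Markov's inequality, optimized over $z<z'$ in the interior of $V$.

For (b) and (c) we may assume $r>0$. Let $\Lambda_N$ be the function $\Lambda$ for the $N$th lattice. By Theorem \ref{T:mono},
\begin{equation}\label{E:scale}
-N^{-1}\log\bP(G_N\le Nr)=\int_r^\infty\Lambda_N(N\rho)\,d\rho+o(1).
\end{equation}

(b) Take $y=\theta/N$ in \eqref{E:def}, with $\theta>0$, and let $u_N$ be the minimizer. By \eqref{E:phi}, the terms of one smallest $a_i$ and one smallest $b_j$ contribute at least the distance from $u_N$ to $[-\min a_i,\min b_j]$. So if $\Lambda_N(N\rho)$ is bounded along a subsequence, we may assume that $u_N\to u$.

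For the other terms, use $\phi_y\ge y\phi_{y_0}/y_0$ with $y_0>0$ fixed. Let $N\to\infty$ and then $y_0\downarrow0$. These terms contribute at least $\theta g^\nu_u$ in the limit. Thus
\[
\liminf_N\Lambda_N(N\rho)\ge\sup_{\theta>0}\inf_u\{\dist(u,V)+\theta(g^\nu_u-\rho)\}.
\]
If $\rho>g^\nu$, the right side equals $\dist(Z(\rho),V)$ by Lagrange duality. If $\rho<g^\nu$, both quantities are infinite. Apply Fatou's lemma in \eqref{E:scale}.

(c) Let $\rho\ge r$, and take $u$ in the interior of $Z(\rho)$. Then $g^\nu_u<\rho$ and $-\ul{\nu_1}<u<\ul{\nu_2}$. By \eqref{E:phi},
\[
\Lambda_N(N\rho)\le\dist(u,V)+o(1)+\max_{y\ge0}\big\{2\sqrt y-Ny(\rho-g^\nu_u-o(1))\big\}=\dist(u,V)+o(1).
\]
So $\limsup\Lambda_N(N\rho)\le\dist(Z(\rho),V)$. The integrands in \eqref{E:scale} are bounded by the bounded sequence $\Lambda_N(Nr)$, and they vanish outside a fixed bounded interval. The reverse Fatou lemma applies.
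\end{proof}

\begin{lem}\label{L:approx}
Suppose that $\cH(\nu)<\infty$ and $r>\gamma$. For each $\epsilon'>0$ there is a pair $\nu'$ of compactly supported probability measures with
\[
\cH(\nu')+\bI^{\nu'_1,\nu'_2}(r)\le\cH(\nu)+\bI^\xi(r)+\epsilon' .
\]
\end{lem}

\begin{proof}
Set
\[
\nu_1'=(1-\epsilon)\,\nu_1(\,\cdot\mid a\le1/\epsilon)+\epsilon\,\alpha(\,\cdot\mid|a-a_*|\le\delta),
\]
and define $\nu_2'$ in the same way. Fix a small $\delta>0$ and let $\epsilon\downarrow0$. Convexity of the entropy gives $\limsup\cH(\nu')\le\cH(\nu)$.

The function $g^{\nu'}_z$ converges uniformly to $g^\nu_z$ on $[-a_*+2\delta,b_*-2\delta]$, and it is infinite outside $[-a_*-\delta,b_*+\delta]$. Hence $g^{\nu'}<r$ eventually. By \eqref{E:two}, $\limsup\bI^{\nu'_1,\nu'_2}(r)\le\bI^\xi(r)+6\delta r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ann}]
The sequence $G_N/N$ is nonnegative, and (F3) shows that it is exponentially tight. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, it suffices to prove matching bounds for $\mathbb P(|G_N/N-r|<\delta)$ as $N\to\infty$ and then $\delta\downarrow0$.

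\emph{Upper bound.} Fix a profile $\xi$ and a number $L<\bI^\xi(r)$. There are $\delta>0$ and a neighborhood $O$ of $\xi$ such that, for large $N$,
\[
\bP(|G_N/N-r|<\delta)\le e^{-NL}\qquad\text{whenever }\xi_N\in O .
\]
This is trivial if $r=\gamma$. Otherwise, take $\delta$ so small that $\bI^\xi>L$ on $[r-\delta,r+\delta]$ and this interval avoids $\gamma$. If no $O$ worked, a sequence of counterexamples converging to $\xi$ would contradict Lemma \ref{L:array}(a) or (b).

By Sanov's theorem, the pair of empirical measures is exponentially tight and satisfies a large deviation principle with rate function $\cH$. So, given $L'<\cH(\nu)$, we can shrink $O$ until the event $\{\xi_N\in O\}$ has probability at most $e^{-NL'}$ for large $N$. The profiles whose measures lie in a given compact set form a compact set. Covering that set by finitely many such neighborhoods gives
\[
\lim_{\delta\downarrow0}\limsup_NN^{-1}\log\mathbb P(|G_N/N-r|<\delta)\le-\bbI(r).
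\]

\emph{Lower bound.} Fix $\delta>0$ and a profile with $\cH(\nu)+\bI^\xi(r)<\infty$. We use the standard change of measure. Suppose that, under a modified law of the parameters, $N^{-1}$ times the log-likelihood ratio converges in probability to $L'$. Suppose also that an event has quenched probability at least $e^{-N(L+o(1))}$ with probability tending to one. Then its annealed probability is at least $e^{-N(L+L'+o(1))}$.

If $r>\gamma$, draw the parameters independently from the pair $\nu'$ of Lemma \ref{L:approx}, and use (F1).

If $g^\nu\le r\le\gamma$, draw the parameters with index at least $2$ independently from $\nu$. Condition $a_1$ and $b_1$ to lie in neighborhoods of $a_*$ and $b_*$. Let these shrink so slowly that their probabilities are $e^{-o(N)}$. Then $L'=\cH(\nu)$, and Lemma \ref{L:array} applies almost surely. It gives
\[
\bP\big(G_N\le N(r+\delta/2)\big)\ge e^{-N(\bI^\xi(r)+o(1))}.
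\]
Since $\bI^\xi(r-\delta)>\bI^\xi(r)$, part (b) of that lemma shows that $\bP(G_N\le N(r-\delta))$ is exponentially smaller. Subtract the two probabilities.

In both cases we obtain
\[
\liminf_N N^{-1}\log\mathbb P(|G_N/N-r|<\delta)\ge-\cH(\nu)-\bI^\xi(r).
\]
Optimizing over $\xi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conj}]
(a) By definition, $\bbI\le\widetilde\bbI$. For $r>g(s,t)$, Theorem \ref{T:ann} and (F2) give $\bbI(r)\ge\mathbb J(r)=\widetilde\bbI(r)$.

Now let $r\le g(s,t)$. Since $\bbI(r)\ge\inf\{\cH(\nu):g^\nu\le r\}$, it suffices to show that $\widetilde\bbI(r)\le\cH(\nu)$ whenever $g^\nu\le r$ and $\cH(\nu)<\infty$. This is clear if $g^\nu=r$. Otherwise $Z(r)$ has nonempty interior, on which $g^\nu_z<r$. There are two cases.

Suppose first that $(z_-,z_+)$ meets $(-\ul\alpha,\ul\beta)$. Let $\nu^\theta=(1-\theta)\nu+\theta(\alpha,\beta)$. For $\theta\in(0,1]$, the number $g^{\nu^\theta}$ is an infimum over $z\in(-\ul\alpha,\ul\beta)$ of affine functions of $\theta$. It is thus concave and upper semicontinuous, and hence continuous. It is less than $r$ for small $\theta$ and at least $r$ at $\theta=1$. So $g^{\nu^\theta}=r$ for some $\theta$, and $\widetilde\bbI(r)\le\cH(\nu^\theta)\le\cH(\nu)$.

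In the remaining case we may assume by symmetry that $z_+\le-\ul\alpha$. For $z\in(z_-,z_+)$ we have $\ul\alpha<-z<\ul{\nu_1}$. Since $\supp\alpha$ is connected, it contains $-z$. The profile $\xi=(\nu_1,\nu_2,-z,\ul{\nu_2})$ has $\gamma<r$ and $\bI^\xi(r)\le r(z_+-z)$. Apply Lemma \ref{L:approx} and let $z\uparrow z_+$.

For the last formula in (a), fix $z$. The function $r\mapsto\inf\{\cH(\nu):g^\nu_z\le r\}$ is convex, nonincreasing and lower semicontinuous. For $\theta>0$, the Gibbs variational principle gives
\[
\inf_\nu\{\cH(\nu)+\theta g^\nu_z\}=-s\log\E^\alpha e^{-\theta/(a+z)_+}-t\log\E^\beta e^{-\theta/(b-z)_+}.
\]
Apply convex duality and minimize over $z$.

(b) Let $\varphi(z)=\frac1{2+z}+\frac9{1-z}$ on $(-2,1)$. Its minimum is $\varphi(-\frac54)=\frac{16}3$, and $\varphi(-1)=\frac{11}2$. If $\nu_1$ charges the point $1$, then $g^\nu_z=\infty$ for $z\le-1$, and $g^\nu_z\ge\varphi(z)>\frac{11}2$ for $-1<z<1$. Hence $g^\nu>\frac{11}2$. In particular, $g(1,9)>\frac{11}2$.

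For $r\in[\frac{16}3,\frac{11}2]$, therefore, only $\nu=(\delta_2,\delta_1)$ contributes. It has $\cH(\nu)=\log2$, and $a_*$ may be $2$ or $1$. With $z_\pm$ the roots of $\varphi(z)=r$, we obtain
\[
\widetilde\bbI(r)=\log2+\int_{z_-}^{z_+}(r-\varphi)\,dz,\qquad
\bbI(r)=\log2+\min\Big\{\int_{z_-}^{z_+}(r-\varphi)\,dz,\ \int_{z_+}^{-1}(\varphi-r)\,dz\Big\}.
\]
Both integrals are continuous in $r$. The first vanishes only at $r=\frac{16}3$, and the second only at $r=\frac{11}2$. So $\bbI<\widetilde\bbI$ on an interval with right endpoint $\frac{11}2$. Moreover, $\bbI$ equals $\log2$ at both ends of $[\frac{16}3,\frac{11}2]$ and is strictly larger in between.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACKM} J.~Ambj\o rn, L.~Chekhov, C.~F. Kristjansen and Yu.~Makeenko. Matrix model calculations beyond the spherical limit. \emph{Nuclear Phys. B} 404, 1993.

\bibitem{BCS} J.~Bardeen, L.~N. Cooper and J.~R. Schrieffer. Theory of superconductivity. \emph{Phys. Rev.} 108, 1957.

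\bibitem{BBBK} J.~Baslingker, R.~Basu, S.~Bhattacharjee and M.~Krishnapur. Optimal tail estimates in $\beta$-ensembles and applications to last passage percolation. arXiv:2405.12215.

\bibitem{BP} A.~Borodin and S.~P\'ech\'e. Airy kernel with two sets of parameters in directed percolation and random matrix theory. \emph{J. Stat. Phys.} 132, 2008.

\bibitem{BCMS} S.-S. Byun, C.~Charlier, P.~Moreillon and N.~Simm. Precise large deviations in geometric last passage percolation. arXiv:2510.17470.

\bibitem{BJS} S.-S. Byun, Y.-G. Jung and N.~Simm. Inhomogeneous geometric last passage percolation and the $q$-deformed Jacobi unitary ensemble. arXiv:2610.38646.

\bibitem{DIK} P.~Deift, A.~Its and I.~Krasovsky. Asymptotics of the Airy-kernel determinant. \emph{Comm. Math. Phys.} 278, 2008.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

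\bibitem{DW} A.~B. Dieker and J.~Warren. On the largest-eigenvalue process for generalized Wishart random matrices. arXiv:0812.1504.

\bibitem{Em} E.~Emrah. Limit shapes for inhomogeneous corner growth models with exponential and geometric weights. \emph{Electron. Commun. Probab.} 21, 2016.

\bibitem{EJ} E.~Emrah and C.~Janjigian. Large deviations for some corner growth models with inhomogeneity. arXiv:1509.02234.

\bibitem{EJS} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen. Flats, spikes and crevices: the evolving shape of the inhomogeneous corner growth model. \emph{Electron. J. Probab.} 26, 2021.

\bibitem{GZ} A.~Guionnet and O.~Zeitouni. Large deviations asymptotics for spherical integrals. \emph{J. Funct. Anal.} 188, 2002.

\bibitem{Joh} K.~Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209, 2000.

\bibitem{Mai} M.~Ma\"ida. Large deviations for the largest eigenvalue of rank one deformations of Gaussian ensembles. \emph{Electron. J. Probab.} 12, 2007.

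\bibitem{MM} A.~Maillard and J.-C. Mourrat. Efficient computation of the asymptotics of extensive-rank HCIZ integrals. arXiv:2609.07771.

\bibitem{Sep} T.~Sepp\"al\"ainen. Coupling the totally asymmetric simple exclusion process with a moving interface. \emph{Markov Process. Related Fields} 4, 1998.

\bibitem{St} R.~P. Stanley. \emph{Enumerative Combinatorics}, Volume 2. Cambridge University Press, 1999.

\bibitem{Sz} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, fourth edition, 1975.

\bibitem{VMB} P.~Vivo, S.~N. Majumdar and O.~Bohigas. Large deviations of the maximum eigenvalue in Wishart random matrices. \emph{J. Phys. A} 40, 2007.

\bibitem{WZ} S.~Wang and Q.~Zeng. Lower tail large deviations of the extreme eigenvalue of beta-ensembles. arXiv:2611.41242.

\end{thebibliography}
\end{document}
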